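\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Tm}{T_{\max}}
\allowdisplaybreaks

\begin{document}

\title[Global stability of exogenous chemotaxis systems]{Global asymptotic stability of exogenous chemotaxis systems with physical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fully parabolic exogenous chemotaxis system with zero flux for the cells and a prescribed boundary value $v_*$ for the signal. Its stationary solution is known to attract small perturbations. We show that on an interval it attracts every solution as soon as $v_*<\ln 3$, whatever the cell mass $M$ and the signal diffusivity $D$. The convergence is exponential, at a rate independent of $D$. Larger values of $v_*$ are allowed if $Mv_*<3D\ln3$. In smooth bounded domains of dimension two and three we prove a corresponding result with a threshold for $v_*$ that depends only on the domain. The proofs use a Lyapunov functional built from the cell flux and the time derivative of the signal.
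\end{abstract}

\maketitle

\section{Introduction}

Aerobic bacteria swim towards oxygen and consume it. When the oxygen is supplied from outside the container, they gather in a layer along the boundary \cite{Tuval}. If the motion of the fluid is neglected, this is described by a Keller--Segel system \cite{KS} of exogenous type,
\begin{equation}\label{model}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v)&\text{in }\Omega,\\
v_t=D\Delta v-uv&\text{in }\Omega,\\
(u,v)(\cdot,0)=(u_0,v_0)&\text{in }\Omega,
\end{cases}
\end{equation}
for the cell density $u$ and the oxygen concentration $v$, with $D>0$. The physical boundary conditions are
\begin{equation}\label{bc}
\partial_\nu u-u\partial_\nu v=0,\qquad v=v_*\qquad\text{on }\partial\Omega,
\end{equation}
where $\nu$ is the outer unit normal and $v_*>0$ is a constant. The mass $M=\int_\Omega u$ is conserved, so the relevant stationary problem is
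\begin{equation}\label{stat}
\bar u=\frac{Me^{\bar v}}{\int_\Omega e^{\bar v}},\qquad D\Delta\bar v=\bar u\bar v\quad\text{in }\Omega,\qquad \bar v=v_*\quad\text{on }\partial\Omega .
\end{equation}
Lee, Wang and Yang \cite{LWY} proved that \eqref{stat} has a unique solution, which has a boundary layer when $D$ is small.

Under homogeneous Neumann conditions, \eqref{model} dissipates the energy $\int u\ln u+\frac12\int|\nabla v|^2/v$, and there is a large-data theory; see \cite{TW} and the recent preprint \cite{SWY}. Under \eqref{bc} energy enters through the boundary, and much less is known about the long-time behavior. Hong and Wang \cite{HW} showed that on an interval $(\bar u,\bar v)$ is exponentially stable against small perturbations. Li and Li \cite{LL} obtained local stability in any dimension when $D$ is large, $D$ is small, or $v_*\le1$. Local stability for a model with signal-dependent motility is proved in \cite{CLS}. For the parabolic--elliptic simplification, convergence was established under smallness conditions by Fuest, Lankeit and Mizukami \cite{FLM} (Robin data) and by Yang and Ahn \cite{YA} (Dirichlet data, small mass). Lankeit and Winkler \cite{LW} constructed large radial solutions of \eqref{model}--\eqref{bc} and left their long-time behavior open.

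The purpose of this paper is to remove the smallness of the perturbation from the main theorem of \cite{HW}. We prove that $(\bar u,\bar v)$ is globally attracting once $v_*$ lies below a threshold that depends on neither $M$ nor $D$. On an interval one can take the threshold to be $\ln3\approx1.0986$. The result therefore covers arbitrarily large masses and arbitrarily thin boundary layers.

\medskip
{\bf Sketch of proof ideas}. We do not compare the solution with $(\bar u,\bar v)$. Instead we measure how fast it is moving, by means of
\[
E=\frac12\int_\Omega u\,|\nabla(\ln u-v)|^2+\frac12\int_\Omega\frac{v_t^2}{v}.
\]
The normal flux of $u$ and the function $v_t$ both vanish on $\partial\Omega$, so no boundary integral appears in $E'$. Moreover, the coupling terms produced by the two integrals cancel. A cancellation of this kind is familiar in population games under the name $\delta$-passivity \cite{HS,FS}, and we borrow the idea from there.

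It remains to show that the first integral, a relative Fisher information, decreases along the first equation when $v$ is frozen. The Bakry--\'Emery argument \cite{BE} would require $v$ to be concave, whereas $\bar v$ is strictly subharmonic. We prove that a bound on the \emph{oscillation} of $v$ suffices, with no information on its derivatives. This is why the threshold does not involve $M$ or $D$. In one dimension the proof consists of adding an exact derivative, in the spirit of \cite{JM}. In higher dimensions we combine the integrations by parts behind \cite[Lemma 3.3]{W} with a perturbation argument of Meyers type \cite{Me}. The curvature of $\partial\Omega$ is compensated by a truncated entropy.

\medskip
Section \ref{s2} contains the main results. Section \ref{s3} sets up the method and treats the interval, and Section \ref{s4} treats dimensions two and three.

\section{Statement of main results}\label{s2}

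Throughout, $\Omega\subset\mathbb R^n$ is a bounded domain with smooth boundary, $n\le3$, and $\Omega=(0,1)$ if $n=1$. Integrals without a specified domain are over $\Omega$. We write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm, $\osc f=\max_{\bar\Omega}f-\min_{\bar\Omega}f$, and $\mu=M/|\Omega|$. The initial data satisfy
\begin{equation}\label{data}
0\le u_0,v_0\in W^{1,q}(\Omega),\qquad v_0|_{\partial\Omega}=v_*,\qquad M=\int u_0>0,
\end{equation}
for some $q\ge2$ with $q>n$. For $n=1$ and $q=2$ this includes the data of \cite{HW}.

\begin{proposition}[{\cite[Theorem 2.1]{LWY}; see also \cite[Theorem 1.3]{LW}}]\label{pstat}
For all $D,M,v_*>0$, problem \eqref{stat} has exactly one nonnegative classical solution $(\bar u,\bar v)$.
\end{proposition}

Our first result concerns the setting of \cite{HW}.

\begin{theorem}\label{t1}
Let $\Omega=(0,1)$, and let $D,M,v_*>0$ satisfy
\begin{equation}\label{cond}
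\omega:=v_*\min\Big\{1,\frac{M}{3D}\Big\}<\ln 3 .
\end{equation}
Then for all initial data as in \eqref{data}, problem \eqref{model}--\eqref{bc} has a unique global classical solution, and
\begin{equation}\label{decay}
\|(u-\bar u,v-\bar v)(\cdot,t)\|_{C^2(\bar\Omega)}\le Ce^{-\alpha t}\quad\text{for }t\ge1,\qquad \alpha=c\min\{1,M\}.
\end{equation}
Here $c>0$ depends only on $\omega$, and $C$ is independent of $t$. If $v_*<\ln3$, the conclusion holds for all $M>0$ and $D>0$, with $c$ depending only on $v_*$.
\end{theorem}

The second result needs neither symmetry nor convexity of the domain.

\begin{theorem}\label{t2}
Let $n\in\{2,3\}$. There are $\delta>0$ and $c>0$, depending only on $\Omega$, such that the following holds for all $D>0$, $M>0$, $0<v_*<\delta$ and all initial data as in \eqref{data}.
\begin{itemize}
\item[(i)] If $\|v_0\|_\infty\le\delta$ (for instance, if $v_0\le v_*$), then \eqref{model}--\eqref{bc} has a unique global classical solution, and it satisfies \eqref{decay}.
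\item[(ii)] With no restriction on $v_0$, every global classical solution satisfies \eqref{decay}.
\end{itemize}
\end{theorem}

\begin{remark}
It is natural to expect that Theorem \ref{t1} is true without \eqref{cond}. We have neither proved nor disproved this. When \eqref{cond} fails, we add only global boundedness (Lemma \ref{lreg}) to the local stability proved in \cite{HW}. The number $\ln3$ is optimal in the inequality on which our proof rests (Remark \ref{rsharp}), but we do not claim that the dynamics changes at this value.
\end{remark}

\section{Asymptotic stability for the case $n=1$}\label{s3}

Everything in this section up to and including Proposition \ref{pcrit} holds for $n\le3$ and will be used again in Section \ref{s4}.

\subsection{\emph{A priori} estimates}

Local solvability follows from \cite[Theorems 14.4 and 14.6]{Am}, applied to $(u,v-v_*)$ as in \cite[Lemma 2.1]{LW}. Positivity follows from the maximum principle.

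\begin{proposition}[Local existence]\label{ploc}
Assume \eqref{data}. Problem \eqref{model}--\eqref{bc} has a unique maximal solution $(u,v)\in C([0,\Tm);W^{1,q}(\Omega))^2$. It is smooth and positive in $\bar\Omega\times(0,\Tm)$, and satisfies $\int u=M$ and $v\le\|v_0\|_\infty$. If $\Tm<\infty$, then $\|(u,v)(\cdot,t)\|_{W^{1,q}}$ is unbounded as $t\uparrow\Tm$.
\end{proposition}

Let $\Delta_{\mathcal D}$ be the Dirichlet Laplacian. The second equation gives
\begin{equation}\label{duh}
v(t)-v_*=e^{Dt\Delta_{\mathcal D}}(v_0-v_*)-\int_0^te^{D(t-s)\Delta_{\mathcal D}}(uv)(s)\,ds .
\end{equation}
The integral is nonnegative, so every global solution satisfies
\begin{equation}\label{vup}
\limsup_{t\to\infty}\|v(\cdot,t)\|_\infty\le v_* .
\end{equation}
We shall also need a standard regularity criterion.

\begin{lemma}\label{lreg}
Suppose that $\|u(\cdot,t)\|_n$ is bounded on $[t_0,\Tm)$ for some $t_0\in(0,\Tm)$. Then $\Tm=\infty$, and $\sup_{t\ge1}\|(u,v)(\cdot,t)\|_{C^m(\bar\Omega)}<\infty$ for every $m$. For $n=1$ the hypothesis always holds.
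\end{lemma}

\begin{proof}
We have $\|\nabla e^{t\Delta_{\mathcal D}}f\|_8\le Ct^{-1+n/16}e^{-ct}\|f\|_n$. Hence \eqref{duh}, restarted at $t_0$, shows that $\|\nabla v\|_8$ is bounded on $[t_0,\Tm)$. Let $G$ be the Neumann heat kernel. The zero-flux condition gives
\[
u(x,t)=\int G(x,y,t-s)u(y,s)\,dy+\int_s^t\!\!\int\nabla_yG(x,y,t-\tau)\cdot(u\nabla v)(y,\tau)\,dy\,d\tau .
\]
Take $s=\max\{t_0,t-1\}$. The first term is then bounded by $\|u(\cdot,t_0)\|_\infty+CM$. For the second we use
\[
\|\nabla_yG(x,\cdot,t)\|_{4/3}\le Ct^{-\frac12-\frac n8}\quad(t\le1),\qquad
\|u\nabla v\|_4\le M^{1/8}\|u\|_\infty^{7/8}\|\nabla v\|_8 .
\]
Since $n<4$, the number $m_T=\sup_{t_0\le t\le T}\|u\|_\infty$ satisfies $m_T\le C+Cm_T^{7/8}$, with $C$ independent of $T<\Tm$. Thus $u$ is bounded.

Linear parabolic theory \cite{LSU} now applies on time intervals of bounded length away from $t_0$, with uniform constants. It gives H\"older bounds first for $\nabla v$ and then for $u$. Schauder estimates, used alternately for the Dirichlet problem for $v$ and the oblique derivative problem for $u$, then bound all derivatives. Proposition \ref{ploc} yields $\Tm=\infty$.
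\end{proof}

For $t>0$ we set
\[
h=ue^{-v},\qquad w=\nabla\ln h,\qquad y=\frac{v_t}{v}.
\]
Then $0<h\le u$, and
\begin{equation}\label{ref}
u_t=\nabla\cdot(uw)=\nabla\cdot(e^v\nabla h)\quad\text{in }\Omega,\qquad w\cdot\nu=0,\quad y=0\quad\text{on }\partial\Omega .
\end{equation}
Define
\begin{gather*}
I=\frac12\int u|w|^2,\qquad K=\frac12\int vy^2,\qquad E=I+K,\\
P=\int\frac{u_t^2}{u}+\int u|w|^4,\qquad Q=\int\frac{u_t^2}{u}-\frac12\int u_t|w|^2,\\
R=D\int v|\nabla y|^2+\frac12\int uvy^2 .
\end{gather*}
All of these are nonnegative except possibly $Q$.

\begin{lemma}\label{lid}
For $0<t<\Tm$ we have $E'+Q+R=0$.
\end{lemma}

\begin{proof}
Since $w_t=\nabla(u_t/u-v_t)$, integration by parts and \eqref{ref} give
\begin{equation}\label{Ip}
I'=\frac12\int u_t|w|^2-\int u_t\Big(\frac{u_t}{u}-v_t\Big)=-Q+\int u_tv_t .
\end{equation}
Next we differentiate the second equation of \eqref{model} in time and substitute $v_t=vy$. The terms $yv_t$ and $y(D\Delta v-uv)$ cancel, and we obtain
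\[
vy_t=Dv\Delta y+2D\nabla v\cdot\nabla y-vu_t .
\]
As $y=0$ on $\partial\Omega$, it follows that
\begin{align*}
K'&=\frac12\int v_ty^2-D\int v|\nabla y|^2+D\int y\nabla v\cdot\nabla y-\int u_tv_t\\
&=\frac12\int(v_t-D\Delta v)y^2-D\int v|\nabla y|^2-\int u_tv_t=-R-\int u_tv_t .
\end{align*}
Adding \eqref{Ip} completes the proof.
\end{proof}

The next proposition reduces both theorems to one differential inequality.

\begin{proposition}\label{pcrit}
Suppose that there are $t_0\in(0,\Tm)$, $c_0>0$ and a locally Lipschitz function $L$ on $[t_0,\Tm)$ such that, on this interval,
\begin{itemize}
\item[(a)] $\osc v\le\ln3$;
\item[(b)] $L\ge E$, and $L=E$ whenever $I\le c_0M$;
\item[(c)] $L'+c_0(P+R)\le0$ almost everywhere.
\end{itemize}
Then $\Tm=\infty$, and \eqref{decay} holds with $c$ depending only on $c_0$ and $\Omega$.
\end{proposition}

\begin{proof}
\emph{Step 1: Global existence.} We have $\int h\le M$ and
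\begin{equation}\label{sqrt}
\int|\nabla\sqrt h|^2\le\tfrac12I .
\end{equation}
Since $I\le L(t_0)$, the function $\sqrt h$ is bounded in $H^1\subset L^6$. Hence $u$ is bounded in $L^3$, and Lemma \ref{lreg} applies.

\emph{Step 2: Consequences of small $I$.} By Lemma \ref{lreg}, the functions $\sqrt{h(\cdot,t)}$, $t\ge1$, are bounded and equicontinuous. By \eqref{sqrt} and the Arzel\`a--Ascoli theorem, $\osc h\to0$ along every sequence of times $t\ge1$ along which $I\to0$. The number $M/\int e^v$ lies between $\min h$ and $\max h$, so $u-Me^v/\int e^v\to0$ uniformly along such a sequence. By (a) we have $\mu/3\le Me^v/\int e^v\le3\mu$. Hence there is $\eta\in(0,c_0M]$ such that, for $t\ge\max\{1,t_0\}$,
\[
I(t)\le\eta\quad\Longrightarrow\quad \mu/4\le u(\cdot,t)\le4\mu .
\]
At such times $R\ge\mu K/4$. Let $\ell$ be the mean of $\ln h$ and let $C_\Omega$ be the constant in the Poincar\'e inequality. Then also
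\[
2I=-\int u_t(\ln h-\ell)\le P^{1/2}\Big(4\mu C_\Omega\int|w|^2\Big)^{1/2}\le P^{1/2}(32C_\Omega I)^{1/2},
\]
so that $I\le8C_\Omega P$. Altogether,
\begin{equation}\label{gap}
I\le\eta\quad\Longrightarrow\quad L=E\ \text{ and }\ P+R\ge\kappa E,\qquad\kappa:=\min\Big\{\frac1{8C_\Omega},\frac\mu4\Big\}.
\end{equation}

\emph{Step 3: Decay of $E$.} By (c), $P+R\to0$ along some sequence $t_j\to\infty$. The Cauchy--Schwarz inequality gives $2I\le(MP)^{1/2}$, so $I(t_j)\to0$. By \eqref{gap}, $L(t_j)\to0$. Since $L$ is nonincreasing and $I\le L$, we have $I\le\eta$ for all large $t$. Now (c) and \eqref{gap} give, with $2\beta=c_0\kappa$,
\[
E(t)+\int_t^\infty P\,ds\le Ce^{-2\beta t}\qquad\text{for large }t .
\]

\emph{Step 4: Convergence.} Because $u$ and $v$ are bounded, the last estimate implies
\[
\int_t^{t+1}\big(\|u_t\|_2+\|v_t\|_2\big)\,ds\le Ce^{-\beta t}.
\]
Therefore $(u,v)$ converges in $L^2$ to some $(u_\infty,v_\infty)$, with error at most $Ce^{-\beta t}$. By Lemma \ref{lreg} and the inequality
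\[
\|f\|_{C^2(\bar\Omega)}\le C\|f\|_{H^4}\le C\|f\|_2^{1/2}\|f\|_{H^8}^{1/2},
\]
it converges in $C^2(\bar\Omega)$ with error at most $Ce^{-\beta t/2}$. From $I\to0$ we see that $u_\infty e^{-v_\infty}$ is constant. From $K\to0$ we see that $D\Delta v_\infty=u_\infty v_\infty$. The mass and the boundary value pass to the limit, so $(u_\infty,v_\infty)=(\bar u,\bar v)$ by Proposition \ref{pstat}. Finally, $\beta/2\ge c\min\{1,M\}$ with $c=c(c_0,\Omega)>0$.
\end{proof}

We now turn to $n=1$. The following lemma is the main point of the proof.

\begin{lemma}\label{lkey}
Let $n=1$ and $0\le\sigma<\ln3$. There is $c_\sigma>0$, depending only on $\sigma$, such that $Q\ge c_\sigma P$ at every time at which $\osc v\le\sigma$.
\end{lemma}

\begin{proof}
Put $J=uw$ and $A=u_t/u$. Then $J_x=uA$, $h_x=hw$ and $J/h=e^vw$. Hence
\[
\Big(\frac{J^3}{h^2}\Big)_x=e^{2v}u\,(3Aw^2-2w^4).
\]
Since $J$ vanishes at both endpoints, the right-hand side has integral zero. Let
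\[
\tau(x)=\tfrac16\exp\big(2v(x)-\max v-\min v\big).
\]
This is a constant multiple of $e^{2v}$, so $\int\tau u(3Aw^2-2w^4)=0$. Subtracting this from $Q$ gives
\[
Q=\int u\Big[A^2-\Big(\frac12+3\tau\Big)Aw^2+2\tau w^4\Big].
\]
The bracket is a quadratic form in $(A,w^2)$ with discriminant
\[
\Big(\frac12+3\tau\Big)^2-8\tau=9\Big(\tau-\frac1{18}\Big)\Big(\tau-\frac12\Big).
\]
The values of $\tau$ lie in $[\frac16e^{-\sigma},\frac16e^{\sigma}]$, which is a compact subset of $(\frac1{18},\frac12)$. The form is therefore bounded below by $c_\sigma(A^2+w^4)$.
\end{proof}

\begin{remark}\label{rsharp}
Lemma \ref{lkey} is an inequality for arbitrary smooth $h>0$ and $v$ with $h_x=0$ at the endpoints, where $u_t$ stands for $(e^vh_x)_x$. As such it fails for every $\sigma>\ln3$. On the real line, take
\[
(v,h)=(\sigma,e^{\gamma x})\ \text{ for }x<0,\qquad (v,h)=\big(0,(1+x)^{3/2}\big)\ \text{ for }x>0,
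\]
with $\gamma=\frac32e^{-\sigma}$. Then $J=e^vh_x$ is continuous, and $Q=\frac{27}{16}e^{-2\sigma}-\frac3{16}<0$. Cut off $J$ far from the origin, smooth $J$ and $v$, and recover $h$ from $h_x=e^{-v}J$ and $h(0)=1$. This changes $Q$ arbitrarily little, and rescaling gives an example on $(0,1)$.
\end{remark}

It remains to bound the oscillation of $v$ for large times.

\begin{lemma}\label{losc}
Let $n=1$, and let $\omega$ be the number defined in \eqref{cond}. Then $\limsup_{t\to\infty}\osc v(\cdot,t)\le\omega$.
\end{lemma}

\begin{proof}
The solution is global by Lemma \ref{lreg}. The kernel of $e^{Dt\Delta_{\mathcal D}}$ is
\[
2\sum_{j\ge1}e^{-j^2\pi^2Dt}\sin(j\pi x)\sin(j\pi x').
\]
It is bounded by $2\sum_je^{-j^2\pi^2Dt}$, whose integral over $t\in(0,\infty)$ equals $1/(3D)$. By \eqref{vup}, $\limsup_{t\to\infty}\|uv\|_1\le Mv_*$. Hence \eqref{duh} gives
\[
\limsup_{t\to\infty}\big(v_*-\min v\big)\le\frac{Mv_*}{3D}.
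\]
Together with $v>0$ and \eqref{vup}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
By Proposition \ref{ploc} and Lemma \ref{lreg}, the solution is unique and global. Put $\sigma=(\omega+\ln3)/2$. By Lemma \ref{losc} there is $t_0>0$ such that $\osc v\le\sigma$ for $t\ge t_0$. Lemmas \ref{lid} and \ref{lkey} then give
\[
E'+c_\sigma P+R\le0\qquad\text{for }t\ge t_0 .
\]
Proposition \ref{pcrit} applies with $L=E$ and $c_0=\min\{1,c_\sigma\}$, and yields \eqref{decay}. If $v_*<\ln3$, we may take $\sigma=(v_*+\ln3)/2$ for all $M$ and $D$. \qed

\section{Asymptotic stability for the case $n=2,3$}\label{s4}

In this section all constants, including those implicit in $O(\cdot)$, depend only on $\Omega$. In particular they do not depend on $D$, $M$ or the solution.

\subsection{\emph{A priori} estimates}

We use the $L^4$ boundedness of the Helmholtz projection \cite{FM} in the following form. If $\phi\in W^{1,4}(\Omega)$ and $F\in L^4(\Omega)^n$ satisfy $\int\nabla\phi\cdot\nabla\zeta=\int F\cdot\nabla\zeta$ for all $\zeta\in C^\infty(\bar\Omega)$, then
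\begin{equation}\label{helm}
\|\nabla\phi\|_4\le C\|F\|_4 .
\end{equation}
Our first lemma replaces Lemma \ref{lkey}, at the price of a lower-order term caused by the curvature of $\partial\Omega$.

\begin{lemma}\label{lA}
There are $\delta_1\in(0,1]$ and $c_1,C_1>0$ such that
\[
Q\ge c_1P-C_1M
\]
at every time at which $v\le\delta_1$ in $\Omega$.
\end{lemma}

\begin{proof}
\emph{Step 1: Reformulation.} Put $a=e^v$ and $g=h^{1/4}$. Then $1\le a\le1+2\delta_1$, $\|g\|_4^4\le M$, and $\partial_\nu g=0$ on $\partial\Omega$. Let $k$ be a solution of
\[
\Delta k=\nabla\cdot(a\nabla g)\quad\text{in }\Omega,\qquad\partial_\nu k=0\quad\text{on }\partial\Omega,
\]
and set
\[
p=\nabla k,\qquad H=g\nabla^2k,\qquad N=\|H\|_2^2+\|p\|_4^4 .
\]
Applying \eqref{helm} to $\phi=k-g$ and $F=(a-1)\nabla g$ gives $\|p-\nabla g\|_4\le C\delta_1\|\nabla g\|_4$. If $\delta_1$ is small, it follows that
\begin{equation}\label{close}
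\|p-\nabla g\|_4\le C\delta_1\|p\|_4\le\tfrac12\|p\|_4 .
\end{equation}
By \eqref{ref},
\[
u=ag^4,\qquad w=\frac{4\nabla g}{g},\qquad u_t=4g^2\big(\tr H+3a|\nabla g|^2\big).
\]
Consequently $P\le CN$, and
\begin{equation}\label{Qg}
\frac Q{16}=\int\Big[\frac{(\tr H)^2}{a}+4|\nabla g|^2\tr H+3a|\nabla g|^4\Big].
\end{equation}
By \eqref{close} and H\"older's inequality, replacing $a$ by $1$ and $\nabla g$ by $p$ changes the right-hand side by $O(\delta_1N)$. Thus
\begin{equation}\label{Qp}
\frac Q{16}=\int\big[(\tr H)^2+4|p|^2\tr H+3|p|^4\big]+O(\delta_1N).
\end{equation}

\emph{Step 2: Two integrations by parts.} We apply the divergence theorem to the vector fields $g|p|^2p$ and $g^2(p\,\Delta k-\nabla^2k\,p)$, using $p\cdot\nu=0$ on $\partial\Omega$. After replacing $\nabla g$ by $p$ as before, we obtain
\begin{align}
\int\big[|p|^4+|p|^2\tr H+2p\cdot Hp\big]&=O(\delta_1N),\label{i1}\\
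\int\big[(\tr H)^2-|H|^2+2|p|^2\tr H-2p\cdot Hp\big]&=B+O(\delta_1N),\label{i2}
\end{align}
where $B=-\int_{\partial\Omega}g^2\,\nu\cdot\nabla^2k\,p$. Let $Z=H-p\otimes p$. Subtracting \eqref{i2} and twice \eqref{i1} from \eqref{Qp} gives
\begin{equation}\label{QZ}
\frac Q{16}=\|Z\|_2^2+B+O(\delta_1N).
\end{equation}
In terms of $Z$, identity \eqref{i1} reads
\[
4\int|p|^4=-\int\big[|p|^2\tr Z+2p\cdot Zp\big]+O(\delta_1N).
\]
Since $|\tr Z|\le2|Z|$ for $n\le3$, we get $\|p\|_4^4\le\|Z\|_2\|p\|_4^2+C\delta_1N$, and so $\|p\|_4^4\le\|Z\|_2^2+C\delta_1N$. Therefore
\[
N\le2\|Z\|_2^2+3\|p\|_4^4\le5\|Z\|_2^2+C\delta_1N .
\]
We now fix $\delta_1$ so small that this and \eqref{QZ} imply $Q/16\ge N/6+B$.

\emph{Step 3: The boundary term.} Differentiating $p\cdot\nu=0$ along the tangent vector $p$ shows that $|\nu\cdot\nabla^2k\,p|\le C|p|^2$ on $\partial\Omega$. The trace inequality in $W^{1,1}$ and the inequalities of H\"older and Young now give
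\begin{align*}
|B|&\le C\int\big[g^2|p|^2+g|\nabla g||p|^2+g|p||H|\big]\\
&\le C\big(M^{1/2}N^{1/2}+M^{1/4}N^{3/4}\big)\le\frac N{24}+CM .
\end{align*}
Hence, for some $C_1>0$,
\begin{equation}\label{QN}
Q\ge2N-C_1M .
\end{equation}
Since $P\le CN$, the lemma follows.
\end{proof}

To remove the term $C_1M$ we use the entropy
\[
S=\int u\ln\frac h\mu=\int u\ln\frac u\mu-\int uv .
\]
We first show that the term is not needed when $S$ is small.

\begin{lemma}\label{lB}
There are $\varepsilon\in(0,\delta_1]$ and $c_2\in(0,c_1]$ such that $Q\ge c_2P$ at every time at which $v\le\varepsilon$ in $\Omega$ and $S\le\varepsilon M$.
\end{lemma}

\begin{proof}
We keep the notation of the previous proof. It suffices to show that $Q\ge cN$. If $N\ge C_1M$, this follows from \eqref{QN}. So assume that $N<C_1M$. Then $\|\nabla g\|_4^4\le CM$ by \eqref{close}.

The hypotheses give $\int u\ln(u/\mu)\le2\varepsilon M$. By the Csisz\'ar--Kullback--Pinsker inequality, $\|u-\mu\|_1\le2\sqrt\varepsilon M$. Also $\|h-u\|_1\le\varepsilon M$. With $\gamma=\mu^{1/4}$ we deduce
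\[
\|g-\gamma\|_4^4\le\|h-\mu\|_1\le3\sqrt\varepsilon M .
\]
As $n\le3$, the Gagliardo--Nirenberg inequality yields
\[
\|g-\gamma\|_\infty\le C\|g-\gamma\|_{W^{1,4}}^{n/4}\|g-\gamma\|_4^{1-n/4}\le\theta\gamma,\qquad\theta:=C\varepsilon^{1/32}.
\]
Take $\varepsilon$ so small that $\theta\le\frac12$. The $H^2$ estimate for the Neumann problem gives
\[
\|H\|_2\le2\gamma\|\nabla^2k\|_2\le C\gamma\|\Delta k\|_2\le C\|\tr H\|_2 .
\]
Using \eqref{close} and integrating by parts, we find
\begin{align*}
\frac12\|p\|_4^4\le\int|p|^2p\cdot\nabla g&=-\int(g-\gamma)\big[|p|^2\Delta k+2p\cdot\nabla^2k\,p\big]\\
&\le C\theta\|p\|_4^2\|\tr H\|_2 .
\end{align*}
Thus $\|p\|_4^2\le C\theta\|\tr H\|_2$, and in particular $N\le C\|\tr H\|_2^2$. Since $a\le3$, formula \eqref{Qg} gives
\[
\frac Q{16}\ge\Big(\frac13-C\theta\Big)\|\tr H\|_2^2 .
\]
For small $\varepsilon$ this implies $Q\ge cN$.
\end{proof}

When $S$ is not small, we use its own dissipation.

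\begin{lemma}\label{lC}
There is $C_2>0$ with the following property. If $0<\delta\le1$, then at every time at which $v\le\delta$ in $\Omega$,
\[
S'\le-2I+(2\delta MR)^{1/2}\qquad\text{and}\qquad S\le C_2I .
\]
\end{lemma}

\begin{proof}
By \eqref{ref} and conservation of mass, $S'=-2I-\int uv_t$. Moreover,
\[
\Big|\int uv_t\Big|\le\Big(\int uv\Big)^{1/2}\Big(\int uvy^2\Big)^{1/2}\le(2\delta MR)^{1/2}.
\]
This proves the first inequality. For the second, let $\lambda$ be the mean of $h$. Since $\int e^v\ge|\Omega|$,
\[
\int e^v\Big(h\ln\frac h\lambda-h+\lambda\Big)\ge S+M\Big(\frac\lambda\mu-1-\ln\frac\lambda\mu\Big)\ge S .
\]
The integrand on the left is nonnegative, so the left-hand side is at most $e\int h\ln(h/\lambda)$. By the logarithmic Sobolev inequality on $\Omega$, this is at most $C\int|\nabla\sqrt h|^2$. Now use \eqref{sqrt}.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
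With the constants of Lemmas \ref{lA}--\ref{lC}, define
\[
\Lambda=\frac{C_1C_2}{\varepsilon},\qquad\delta=\min\Big\{\varepsilon,\frac{C_1}{\Lambda^2}\Big\},\qquad L=E+\Lambda\,(S-\varepsilon M)_+ .
\]
The numbers $\Lambda$ and $\delta$ depend only on $\Omega$. In both cases of the theorem there is $t_0\in(0,\Tm)$ such that $v\le\delta$ in $\Omega\times[t_0,\Tm)$. In case (i) this follows from Proposition \ref{ploc}, and in case (ii) from \eqref{vup}.

We verify the hypotheses of Proposition \ref{pcrit}. Condition (a) holds because $0<v\le\delta\le1$. The function $L$ is locally Lipschitz and $L\ge E$. By Lemma \ref{lC}, $L=E$ whenever $I\le\varepsilon M/C_2$. This gives (b).

At almost every time with $S\le\varepsilon M$, the derivative of $(S-\varepsilon M)_+$ vanishes. Lemmas \ref{lid} and \ref{lB} then give
\[
L'\le-c_2P-R .
\]
At times with $S>\varepsilon M$, Lemma \ref{lC} gives $\Lambda I\ge C_1M$. By Lemmas \ref{lid}, \ref{lA} and \ref{lC},
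\begin{align*}
L'&\le-c_1P+C_1M-R-2\Lambda I+\Lambda(2\delta MR)^{1/2}\\
&\le-c_1P-\frac R2+(\Lambda^2\delta-C_1)M\le-c_2P-\frac R2 .
\end{align*}
Hence Proposition \ref{pcrit} applies with $c_0=\min\{c_2,\frac12,\varepsilon/C_2\}$, which depends only on $\Omega$. The solution is therefore global and satisfies \eqref{decay}. Uniqueness is part of Proposition \ref{ploc}. \qed

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in: \emph{Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner, 1993, 9--126.

\bibitem{BE} D. Bakry and M. \'Emery, Diffusions hypercontractives, in: \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{CLS} X. Cheng, X. Lai and X. Song, Nonlinear stability of nonconstant steady states in chemotaxis--consumption systems with general motility, arXiv:2609.34202.

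\bibitem{FS} M. J. Fox and J. S. Shamma, Population games, stable games, and passivity, \emph{Games} 4 (2013), 561--583.

\bibitem{FLM} M. Fuest, J. Lankeit and M. Mizukami, Long-term behaviour in a parabolic--elliptic chemotaxis--consumption model, \emph{J. Differential Equations} 271 (2021), 254--279.

\bibitem{FM} D. Fujiwara and H. Morimoto, An $L_r$-theorem of the Helmholtz decomposition of vector fields, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 24 (1977), 685--700.

\bibitem{HS} J. Hofbauer and W. H. Sandholm, Stable games and their dynamics, \emph{J. Econom. Theory} 144 (2009), 1665--1693.

\bibitem{HW} G. Hong and Z.-A. Wang, Asymptotic stability of exogenous chemotaxis systems with physical boundary conditions, \emph{Quart. Appl. Math.} 79 (2021), 717--743.

\bibitem{JM} A. J\"ungel and D. Matthes, An algorithmic construction of entropies in higher-order nonlinear PDEs, \emph{Nonlinearity} 19 (2006), 633--659.

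\bibitem{KS} E. F. Keller and L. A. Segel, Traveling bands of chemotactic bacteria: a theoretical analysis, \emph{J. Theoret. Biol.} 30 (1971), 235--248.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LW} J. Lankeit and M. Winkler, Radial solutions to a chemotaxis-consumption model involving prescribed signal concentrations on the boundary, \emph{Nonlinearity} 35 (2022), 719--749.

\bibitem{LWY} C.-C. Lee, Z.-A. Wang and W. Yang, Boundary-layer profile of a singularly perturbed nonlocal semi-linear problem arising in chemotaxis, \emph{Nonlinearity} 33 (2020), 5111--5141.

\bibitem{LL} X. Li and J. Li, Stability of stationary solutions to a multidimensional parabolic--parabolic chemotaxis-consumption model, \emph{Math. Models Methods Appl. Sci.} 33 (2023).

\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.

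\bibitem{SWY} F. Shi, W. Wang and G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.

\bibitem{TW} Y. Tao and M. Winkler, Eventual smoothness and stabilization of large-data solutions in a three-dimensional chemotaxis system with consumption of chemoattractant, \emph{J. Differential Equations} 252 (2012), 2520--2543.

\bibitem{Tuval} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and R. E. Goldstein, Bacterial swimming and oxygen transport near contact lines, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 2277--2282.

\bibitem{W} M. Winkler, Global large-data solutions in a chemotaxis-(Navier--)Stokes system modeling cellular swimming in fluid drops, \emph{Comm. Partial Differential Equations} 37 (2012), 319--351.

\bibitem{YA} S.-O. Yang and J. Ahn, Long time asymptotics of small mass solutions for a chemotaxis-consumption system involving prescribed signal concentrations on the boundary, \emph{Nonlinear Anal. Real World Appl.} 79 (2024).

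\end{thebibliography}

\end{document}
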